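\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\def\RR{{\mathbb R}} \def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}}
\def\cR{\mathcal{R}} \def\cK{\mathcal{K}} \def\cN{\mathcal{N}} \def\cC{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{mainteo}{Main Theorem}
\newtheorem*{adendum}{Addendum}
\newtheorem*{cor*}{Corollary}
\newtheorem{quest}{Question}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\numberwithin{equation}{section}

\title[Attractors in every partially hyperbolic isotopy class]{Attractors in every isotopy class of partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
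We show that every partially hyperbolic diffeomorphism with a non-trivial center bundle, of any dimension, can be deformed through partially hyperbolic diffeomorphisms into one with a proper attractor. The deformation is $C^0$-small and the attractor is hyperbolic. So there is no isotopy class in which partial hyperbolicity forces chain-recurrence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant splittings vs. recurrence}

A $C^1$-robustly transitive diffeomorphism preserves a dominated splitting whose extremal bundles contract and expand volume \cite{Ma,DPU,BDP}. From dimension three on the converse fails, as products with Morse--Smale maps show. Such products can be excluded by prescribing the topology, and Potrie \cite{Po} asked whether topology can exclude all counterexamples.

\begin{quest}
Does the converse hold within some isotopy class where such splittings occur?
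\end{quest}

\begin{quest}
Does some isotopy class on a $3$-manifold contain partially hyperbolic diffeomorphisms, all of them chain-recurrent?
\end{quest}

Partially hyperbolic diffeomorphisms with proper attractors were derived from Anosov flows by Bonatti and Guelman \cite{BG}, and from automorphisms of Heisenberg nilmanifolds by Shi \cite{Shi}. Both constructions start from a particular model with a one-dimensional neutral center. The candidate proposed in \cite{Po} for a positive answer is the class of an Anosov automorphism of $\TT^3$, where uniqueness of the quasi-attractor is proved. More recently, Crovisier and Potrie \cite{CP} showed that, for one-dimensional center, a $C^1$-open and dense set of systems are either robustly transitive or have a trapping region. Their theorem does not decide which alternatives occur in a given class.

We prove that trapping regions occur in all classes. No restriction is placed on the manifold or on the dimension of the center, and we assume no dynamical coherence, bunching, or quantitative strength of the domination.

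\subsection{Statement of the results}

Let $M$ be a closed connected manifold, and write $m(\cdot)$ for the conorm of a linear map. A $C^1$-diffeomorphism $f$ is \emph{partially hyperbolic} if it preserves a continuous splitting $TM=E^u\oplus E^c\oplus E^s$ into three \emph{non-zero} bundles such that, for some $T$ and at every point,
\[
\|Df^T|_{E^s}\|<\min\{1,m(Df^T|_{E^c})\},\qquad m(Df^T|_{E^u})>\max\{1,\|Df^T|_{E^c}\|\}.
\]
A \emph{trapping region} is an open set $U\neq\emptyset,M$ with $f(\overline U)\subset U$. Having one is a $C^0$-open property, and it is equivalent to not being chain-recurrent.

\begin{mainteo}
Let $f$ be partially hyperbolic and let $\mathcal U$ be a $C^0$-neighborhood of $f$. There is a $C^1$-continuous path in $\mathcal U$, made of partially hyperbolic diffeomorphisms with bundles of the same dimensions, from $f$ to a $C^\infty$-diffeomorphism $g$ which has a trapping region $U$.
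\end{mainteo}

\begin{adendum}
One can require the center bundle of $g$ to be uniformly contracted on $\bigcap_{n\geq0}g^n(\overline U)$. This set is then a proper hyperbolic attractor.
\end{adendum}

\begin{cor*}
Every path component of the space of partially hyperbolic diffeomorphisms contains a $C^0$-dense and $C^1$-open set of diffeomorphisms which are not chain-recurrent. Hence the answer to Question 2 is negative, in every dimension. The answer to Question 1 is negative for every isotopy class that contains a partially hyperbolic diffeomorphism.
\end{cor*}

The theorem applies, for example, to time-one maps of frame flows and of Weyl chamber flows, and to toral automorphisms with centers of any dimension. The center must be non-trivial, since a deformation through Anosov diffeomorphisms does not change the conjugacy class. We do not settle Question 1 for classes which admit only weaker splittings.

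\begin{obs}
On $\TT^3$ the Main Theorem contradicts the preprint \cite{Ga}, which asserts chain transitivity in the Anosov classes. The step we cannot follow there is Lemma 3.1(6). From two points of the quasi-repeller lying in one fiber of the semiconjugacy, it infers that the points between them have a neighborhood made of non-trivial fibers. This would follow if the two strong stable leaves kept meeting common fibers, but nothing prevents them from separating. The same assertion is quoted in \cite{CP} from a separate work, which we have not seen, and Corollary D of \cite{CP} is deduced from it. The dichotomy of \cite{CP} is compatible with our results.
\end{obs}

The deformation takes place at a microscopic scale, where $f$ is almost linear. From time to time we round off the center coordinate. The rounding is discontinuous along a family of \emph{walls}, and it sends everything to a family of \emph{plates}. By domination, iterated plates come close to walls only in small isolated patches, so a push along the center separates them. Smoothing the rounding then yields a trapping region. Partial hyperbolicity survives because each rounding costs a factor that does not depend on the time between roundings.

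Creating attractors by putting two skeleta in general position goes back to Smale and Shub; see \cite{SS}. We also use topological towers in the sense of Bonatti and Crovisier \cite{BC}, and small boundaries in the sense of Kulesza and Lindenstrauss \cite{Ku,Li}.

\subsection{Organization of the paper}
Section \ref{S.Prep} fixes notation and selects the times at which we round. Section \ref{S.Round} defines the rounding and Section \ref{S.Push} the pushes. The trapping region is built in Section \ref{S.Trap}. Section \ref{S.PH} checks partial hyperbolicity, which completes the proof of the Main Theorem, and proves the Addendum.

\section{Some preliminaries}\label{S.Prep}

\subsection{Standing notation}
We write $d,d_u,d_c,d_s$ for the dimensions of $M,E^u,E^c,E^s$. A constant is \emph{universal} if it depends only on these. A linear map $F=F^u\oplus F^c\oplus F^s$ is \emph{$\kappa$-strong} if
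\[
\|F^s\|\leq\kappa\min\{1,m(F^c)\},\qquad m(F^u)\geq\kappa^{-1}\max\{1,\|F^c\|\}.
\]
The composition of a $\kappa$-strong and a $\kappa'$-strong map is $\kappa\kappa'$-strong. By \cite{Go} there are $\mu<1$ and a continuous metric, making the three bundles orthogonal, for which every $Df(x)$ is $\mu$-strong.

We use the cone criterion in the following standard form (see \cite[\S2.2]{CPn}).

\begin{lema}\label{L.cone}
Given $\mu<1$ and $C$, there is $\omega>0$ with the following property. Let $h$ be a diffeomorphism, and write $Dh$ in a continuous orthogonal splitting $E^u\oplus E^c\oplus E^s$, not necessarily invariant. Suppose that everywhere the diagonal part is $\mu$-strong, that it and its inverse have norm at most $C$, and that the off-diagonal part has norm at most $\omega$. Then $h$ is partially hyperbolic. As $\omega\to0$, its invariant bundles and its derivatives along them approach the given bundles and the diagonal blocks.
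\end{lema}

\subsection{Towers}
A set is \emph{$N$-separated} if it is disjoint from its first $N$ iterates. The next lemma is a version of the topological towers of \cite{BC}.

\begin{lema}\label{L.tower}
Let $Q\subset M$ be a compact set of topological dimension at most $k$, with no periodic point of period at most $10^kN$. There is a compact $N$-separated set whose interior meets the orbit of every point of $Q$.
\end{lema}

\begin{proof}
We use induction on $k$, the case $k=-1$ being empty. The union $Q^\infty$ of the iterates of $Q$ has dimension at most $k$. So we can cover $f^{3N}Q\cup f^{-3N}Q$ by open sets $O_1,\dots,O_q$ with $N$-separated closures and $\dim(\partial O_j\cap Q^\infty)\leq k-1$; see \cite[Chapter III]{HW}. Put
\[
O'_j=O_j\setminus\bigcup_{i<j}\ \bigcup_{|n|\leq N}f^n(\overline{O'_i}),\qquad O'=\bigcup_jO'_j.
\]
The open set $O'$ is $N$-separated. Let $Q_1$ be the set of $y\in Q$ such that $f^ny\in\bigcup_j\partial O'_j$ for some $|n|\leq4N$. It is compact, of dimension at most $k-1$. The orbit of any $y\in Q\setminus Q_1$ meets $O'$ at a time in $[2N,4N]$ and at a time in $[-4N,-2N]$.

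Let $Z_1$ be given by the induction hypothesis for $Q_1$ and $10N$. Suppose the orbit of $y\in Q$ misses $\inte Z_1$. Then $y\notin Q_1$, and the orbit misses $Z_1$ during $[N,5N]$ or during $[-5N,-N]$. It therefore meets the open set $O''=O'\setminus\bigcup_{|n|\leq N}f^nZ_1$. These points $y$ form a compact set, so the interior of some compact $Z_2\subset O''$ meets all their orbits. Take $Z_1\cup Z_2$.
\end{proof}

\subsection{A first deformation}

\begin{prop}\label{P.prep}
Let $\kappa>0$. After a $C^0$-small deformation through partially hyperbolic diffeomorphisms, $f$ is smooth, and there are a metric as above, a compact set $Z$, an open set $W\supset Z$ and an integer $L$ such that:
\begin{enumerate}
\item if $x,f^nx\in W$ and $n\geq1$, then $Df^n(x)$ is $\kappa$-strong;
\item any $L$ consecutive points of an orbit include a point of $\inte Z$;
\item every orbit meets $\partial Z$ at most $d$ times.
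\end{enumerate}
\end{prop}

\begin{proof}
Fix $\mu'\in(\mu,1)$ and $N$ with $(\mu')^N\leq\kappa$. After a $C^1$-small deformation, $f$ is smooth and Kupka--Smale. Let $P$ be the finite set of periodic points of period at most $10^dN$.

Take a large number $a$. In exponential coordinates $z=(u,c,s)$ at each point of $P$, consider the vector field $\varphi(|z|)(u,0,-s)$. Here $0\leq\varphi\leq a$, $\varphi=a$ near $0$, and both $\supp\varphi$ and $\sup r|\varphi'(r)|$ are as small as we like. For $\tau\in[0,1]$, its flow $\Gamma_\tau$ has derivative arbitrarily close to $\diag(e^\Phi,1,e^{-\Phi})$, for some function $0\leq\Phi\leq a$. By Lemma \ref{L.cone} the maps $\Gamma_\tau f$ are partially hyperbolic. For a nearby metric making the new bundles orthogonal, the derivative of $f_1=\Gamma_1f$ is $\mu'$-strong everywhere and $\kappa/2$-strong near $P$.

No new points of period at most $10^dN$ appear. Indeed, they would lie near some $p\in P$. Put $q=(10^dN)!$ and $F=Df^q(p)$. Near $p$, the derivative of $f_1^q-\mathrm{id}$ is close to the compact convex set of invertible matrices $\diag(bF^u,F^c,b'F^s)-I$, where $1\leq b,1/b'\leq e^{qa}$. So $f_1^q-\mathrm{id}$ is injective near $p$.

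Perturb $f_1$ slightly to a smooth Kupka--Smale diffeomorphism and call it $f$ again. Let $O$ be a small compact neighborhood of the continuation of $P$. Apply Lemma \ref{L.tower} to $M\setminus\inte O$, obtaining $Z_0$. A small neighborhood $W$ of $Z_0\cup O$ satisfies (1), because a segment with both ends in $W$ either has length at least $N$ or begins or ends with a $\kappa$-strong step. By compactness, $Z_0\cup O$ satisfies (2) for some $L$.

Finally take $Z=\{h\geq0\}$, where $h$ is a generic smooth function which is positive on $Z_0\cup O$ and negative outside $W$. It vanishes at none of the countably many periodic points. For $n_0<\dots<n_d$, consider $x\mapsto(h(f^{n_i}x))_i\in\RR^{d+1}$ on the open set where the points $f^{n_i}x$ are distinct. By transversality, this map misses $0$. This gives (3).
\end{proof}

\section{Rounding the center coordinate}\label{S.Round}

\subsection{Scales}
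In this section and the next we fix a smooth function $\beta:M\to[0,1]$ supported in $W$ and a continuous function $\ell:M\to\RR$. Both will be chosen in Section \ref{S.Trap}. We multiply the metric by $e^\ell$ on $E^u$ and by $e^{-\ell}$ on $E^s$, and use this \emph{weighted metric} until Section \ref{S.PH}.

The construction depends on two small parameters $r,\delta$. The symbol $o(1)$ refers to the limit $r\to0$, $\delta/r\to0$, with all other data fixed, and it is uniform over $M$. All assertions are made far enough along this limit.

The \emph{chart at $x$} is $z=(u,c,s)\mapsto\exp_x(\delta z)$, where $\exp$ comes from a fixed smooth background metric. Lengths and derivatives are measured in these charts, so the unit of length is $\delta$. We call $c$ the \emph{height}. On bounded sets, and up to $o(1)$ in the $C^1$-norm, changes of chart are affine isometries respecting the three directions, and $f^n$ equals $Df^n(x)$ for each fixed $n$.

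For a vector field $v$ we abbreviate $\exp_x(\delta v(x))$ to $x+v(x)$. A smooth field is \emph{central} if $v$ and $Dv$ are bounded and take values in $E^c$ up to $o(1)$. The derivative of $x\mapsto x+v(x)$ is then block triangular up to $o(1)$, with diagonal blocks $I$, $I+Dv|_{E^c}$, $I$. If the middle block is uniformly invertible, this map is a local diffeomorphism homotopic to the identity, hence a diffeomorphism.

\subsection{Plates and walls}
Choose a maximal $r$-separated set of points $p$ in $\supp\beta$, for the background metric. Take smooth functions $\pi_p\geq0$, supported in $B(p,3r)$, whose sum is $1$ on the $r$-neighborhood of $\supp\beta$ and whose derivatives are $O(1/r)$ in the background metric. In charts they are constant up to $o(1)$. We call $B(p,4r)$ a \emph{patch}. Color the patches with a universal number of colors so that patches of the same color have disjoint closures.

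On each patch use the chart at $p$, with orthonormal coordinates $u_1,\dots,u_{d_u}$, $c_1,\dots,c_{d_c}$, $s_1,\dots,s_{d_s}$. Let $(\chi_\alpha)_{\alpha\in\ZZ^{d_u}}$ be a smooth translation-invariant partition of unity on $\RR^{d_u}$, with $\chi_\alpha$ supported in $|u-\alpha|_\infty<1$. Fix $\omega\in\RR^{d_u}$ whose entries, together with $1$, are rationally independent. For an index $a=(p,\alpha,i,l,\pm)$ put
\[
\varphi_a=c_i\pm s_l+\langle\omega,\alpha\rangle,\qquad w_a=\frac{\pi_p\,\chi_\alpha(u)}{2d_s},\qquad e_a=\frac{\partial}{\partial c_i}.
\]
The \emph{color} of $a$ consists of the color of $p$, the class of $\alpha$ modulo $2$, and $(i,l,\pm)$. Let $D$ be the number of colors. Indices with $w_a>0$ at a common point have different colors.

Let $P$ be a universal integer, fixed in Lemma \ref{L.plates}. Choose algebraically independent numbers $\xi(k,j)\in(0,1/2)$, one for each color $k$ and each $j\in\ZZ/P\ZZ$. Define non-decreasing step functions and a vector field by
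\[
\sigma_a(y)=\lfloor y\rfloor+\xi(\text{color of }a,\lfloor y\rfloor\bmod P),\qquad
\psi=\sum_aw_a\big(\sigma_a(\varphi_a)-\varphi_a\big)e_a .
\]
The \emph{rounding} is the discontinuous map $\Psi_0(x)=x+\beta(x)\psi(x)$. The set of \emph{plates} is $\cR=\{x+\psi(x):x\in\supp\beta\}$. A \emph{wall} is a subset of a patch of the form $\{\varphi_a=j,\ |u-\alpha|_\infty\leq2\}$, with $j\in\ZZ$. Let $Y$ be the union of the walls.

Work in a bounded part of any chart meeting $\supp\beta$. Up to $o(1)$, each $w_a$ is a Lipschitz function of $u$, and $\varphi_a=\varphi_a(0)+\langle e_a,c\rangle+\langle m_a,s\rangle$ for some unit vector $m_a$. Moreover $\sum w_a\,e_a\otimes e_a=I$, and $\sum w_a\,e_a\otimes m_a=0$ because of the signs $\pm$. Hence
\begin{equation}\label{E.round}
c+\psi(u,c,s)=\sum_aw_a(u)\big(\sigma_a(\varphi_a)-\varphi_a(0)\big)e_a+o(1).
\end{equation}
So between the walls the rounded height depends only on $u$.

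\begin{lema}\label{L.walls}
For every $R$ there is $\eta_R>0$ such that, in any chart, the box $\{|u|\leq R,\ |c|,|s|\leq\eta_R\}$ meets at most $D$ walls.
\end{lema}

\begin{proof}
Suppose two walls with the same $(p,i,l,\pm)$ meet the box. Then $\alpha-\alpha'$ is bounded in terms of $R$, and $|\langle\omega,\alpha-\alpha'\rangle-(j-j')|\leq4\eta_R+o(1)$. For small $\eta_R$ this forces $\alpha=\alpha'$ and $j=j'$.
\end{proof}

\subsection{Thin sets}
A \emph{chain with steps $\leq\eta$} is a finite sequence whose consecutive points have $(c,s)$-coordinates at distance at most $\eta$. A set $X$, depending on $r$ and $\delta$, is \emph{$B$-thin} on a region if the following hold in the chart at each point of the region.
\begin{itemize}
\item[(T1)] For $0<\eta\leq1$, the heights of $X\cap\{|u|\leq\eta,\ |c|,|s|\leq1\}$ are covered by $B$ balls of radius $B\eta+o(1)$.
\item[(T2)] A chain in $X\cap\{|u|\leq1/B\}$ with steps $\leq1/B$ which starts in the unit ball stays in the ball of radius $B$.
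\end{itemize}
Property (T1) extends to any bounded range of $(c,s)$, with a larger number of balls.

\begin{lema}\label{L.plates}
For suitable universal $P$ and $B_0$, the set $\cR$ is $B_0$-thin.
\end{lema}

\begin{proof}
Property (T1) follows from \eqref{E.round}, since only boundedly many indices $a$ and values $\lfloor\varphi_a\rfloor$ occur.

For (T2), consider a chain in $\cR\cap\{|u|\leq\eta\}$ with steps $\leq\eta$. Suppose that it starts in the unit ball, and stop it when it first leaves the ball of radius $R_0$. By (T1) its heights differ by at most $C(R_0)\eta+o(1)$. For small $\eta$, its $s$-diameter is therefore at least $R_0-2$.

Choose preimages of its points under $x\mapsto x+\psi(x)$. Since $|\psi|\leq d_c+o(1)$, their heights are within a universal distance of each other. Pick $p,\alpha$ with $\pi_p\chi_\alpha\geq1/D$ at the origin. Pick $l$ for which $s_l$ varies most along the chain, and let $a_0=(p,\alpha,1,l,+)$. Along the preimages, $\varphi_{a_0}$ has universally bounded increments, and its range grows with $R_0$. So for a universal $R_0$ the integer $\lfloor\varphi_{a_0}\rfloor$ takes $D+1$ different values, at points $z_0,\dots,z_D$. For $P$ large in terms of $R_0$, these values are different modulo $P$.

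For each $a$ with $w_a(0)>0$, let $y_a\in\RR^{D+1}$ have entries $\sigma_a(\varphi_a(z_k))-\lfloor\varphi_a(z_0)\rfloor$. Taking the scalar product of \eqref{E.round} with $e_{a_0}$, we find that
\[
\sum_aw_a(0)\langle e_a,e_{a_0}\rangle\,y_a
\]
is within $C'(R_0)\eta+o(1)$ of a multiple of $\mathbf 1=(1,\dots,1)$.

The entries of $y_{a_0}$ are algebraically independent over the field generated by the entries of the other $y_a$. Those other vectors and $\mathbf 1$ span a subspace of dimension at most $D$, defined over that field. So $y_{a_0}$ lies outside this subspace. There are only finitely many possible families $(y_a)$, so its distance to the subspace has a universal lower bound. Its coefficient is at least $1/(2d_sD)-o(1)$. For a small universal $\eta$ this is a contradiction.
\end{proof}

\section{Pushing thin sets off the walls}\label{S.Push}

Let $\Omega\subset M$ be open, let $n:\Omega\to\{1,\dots,L\}$ be locally constant, and let $t>0$. For $x\in\Omega$ put $F=Df^n(f^{-n}x)$, and define the \emph{middle metric} by
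\[
\|(u,c,s)\|^2=|u|^2+t^{-2}\big(|c|^2+|F^{-1}c|^2+|F^{-1}s|^2\big).
\]
In this metric, the images of thin sets and the walls are both almost horizontal.

\begin{prop}\label{P.push}
For every $B$ there are $\theta=\theta(B)\in(0,1/10)$ and $t(B)\in(0,1)$, and for every $t\leq t(B)$ there is $\kappa(B,t)>0$, with the following property. Assume that $F$ is $\kappa(B,t)$-strong on $\Omega$. Assume that, near each $x\in\Omega$, the set $X^-$ is the image under $f^n$ of a set which is $B$-thin near $f^{-n}x$. Let $K\subset\Omega$ be compact.

Then there is a central field $v$, supported in $\Omega$ and within a bounded distance of $Y$, such that the \emph{push} $\Theta(x)=x+v(x)$ satisfies the following in the middle metric.
\begin{itemize}
\item[(a)] $\|v\|\leq1/10+o(1)$ and $\|Dv\|\leq1/2$.
\item[(b)] If $\dist(z,X^-)\leq\theta$, and either $z\in K$ or $v(z)\neq0$, then $\dist(\Theta z,Y)\geq\theta$.
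\item[(c)] On the $\theta$-neighborhood of $X^-$ one has $Dv|_{E^c}=o(1)$. On the part of this neighborhood in the unit ball of a chart, $v$ agrees at each point, up to $o(1)$, with one of finitely many Lipschitz functions of $u$. Their number and their Lipschitz constants are bounded in terms of $B$, $t$ and $\|F^{\pm1}\|$.
\end{itemize}
\end{prop}

\begin{proof}
Distances refer to the middle metric, while $|\cdot|$ is the usual norm of the chart. Put $R=30dD$.

\emph{Step 1: chains.} In the chart at a point of $X^-$ near $K$, consider a union $\cK$ of chains in $X^-\cap\{|u|\leq R\}$ with steps $\leq4$, all starting at the origin. Pull them back by $f^n$. They then have steps $\leq5t$ and lie in $\{|u|\leq R/m(F^u)+o(1)\}$. If $t$ and $\kappa$ are small, thinness gives two facts.
\begin{itemize}
\item The heights of $\cK$ are covered by $B_1=B_1(B)$ balls. Their radius is at most $C(B)\max\{1,\|F^c\|\}/(t\,m(F^u))\leq C(B)\kappa/t$.
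\item On $\cK$ one has $|s|\leq2B\|F^s\|$. Over this range, enlarged by $3$, the height of a wall varies by at most $C(B)\|F^s\|/(t\min\{1,m(F^c)\})\leq C(B)\kappa/t$.
\end{itemize}
Choose $\theta$ so small that, in a Euclidean space of dimension $d_c$, the $10\theta$-neighborhoods of $B_1D$ affine hyperplanes cannot cover a ball of radius $1/10$. Given $t$, take $\kappa$ so small that the two quantities above are less than $\theta$.

Since the steps are at most $4$, the heights of $\cK$ have diameter at most $6B_1$. So for small $t$ and $\kappa$, the $3$-neighborhood of $\cK$ in the $(c,s)$ variables lies in $\{|c|,|s|\leq\eta_R\}$. By Lemma \ref{L.walls}, at most $D$ walls meet this neighborhood within $|u|\leq R$. There, each of them lies within $\theta$ of a set of the form $\{\langle e,c\rangle=\mathrm{const}\}$.

\emph{Step 2: clusters.} Choose a maximal $1$-separated set of points $y$ of $X^-$ in a compact neighborhood of $K$ contained in $\Omega$. In the chart at $y$, let $\cK_y$ be the $(c,s)$-projection of the union of the chains in $X^-\cap\{|u|\leq4\}$ which start at $y$ and have steps $\leq3$. Put
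\[
\phi_y=\chi(|u|)\,\zeta\big(\dist((c,s),\cK_y)\big).
\]
Here $\chi$ decreases linearly from $1$ to $0$ on $[2,3]$, $\zeta$ does so on $[1/2,1]$, and both are constant elsewhere. A point of $X^-\cap\{|u|\leq4\}$ projects either into $\cK_y$ or to distance at least $3$ from it. So, near $X^-$, the function $\phi_y$ is locally equal to $0$ or to $\chi(|u|)$.

Call $y$ \emph{active} if $\{|u|\leq4,\ \dist((c,s),\cK_y)\leq2\}$ meets $Y$. Link two active points if the supports of their functions meet. A \emph{cluster} is a connected component of this graph.

Clusters are bounded. To see this, follow a path $y_0,y_1,\dots$ in the graph, in the chart at $y_0$, and stop it as soon as $|u(y_i)|>20dD$. The sets $\cK_{y_i}$ met so far are the projections of points of a set $\cK$ as in Step 1, so at most $D$ walls are involved. Since the $y_i$ are active, their $u$-coordinates lie in $D$ sets of diameter at most $8+4\sqrt{d_u}+o(1)$. Consecutive $u$-coordinates differ by at most $6+o(1)$. Hence $|u(y_i)|<20dD$ throughout, and the path never stops. So Step 1 applies to the whole cluster.

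\emph{Step 3: the push.} Each cluster $\cC$ comes with $B_1$ centers of balls and at most $D$ hyperplanes. Choose a center vector $v_\cC$ of length at most $1/10$ which translates every one of these centers to distance at least $10\theta$ from every one of these hyperplanes. Put
\[
v=\sum_\cC\Big(\max_{y\in\cC}\phi_y\Big)v_\cC ,
\]
summing over the clusters whose support meets $K$. The supports are disjoint. We smooth the coefficients at a scale $o(1)$. Properties (a) and (c) are then clear.

For (b), take $z'\in X^-$ near $z$ and a point $y$ of the net within distance $1$ of $z'$. Then $\phi_y=1$ around $z$. If $y$ is not active, there is no wall within distance $1$ of $z$. If $y$ is active, the hypothesis on $z$ implies that its cluster $\cC$ appears in the sum. Then $v(z)=v_\cC$, and (b) follows from the choice of $v_\cC$.
\end{proof}

We will need to follow thin sets through places where $0<\beta<1$.

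\begin{lema}\label{L.closure}
Given $B$ and $C$, there is $B'$, independent of $\beta$ and $\ell$, with the following property. Suppose that $X$ is $B$-thin near $f^{-1}y$, and that $\|Df^{\pm1}\|\leq C$ for this step. Suppose that near $y$ the map $\Theta$ is a composition of at most three pushes, whose derivatives, inverse derivatives and bounds in (c) are at most $C$. Suppose also that (c) applies to each push at the successive images of $f(X)$. Then $\Psi_0\Theta f(X)$ is $B'$-thin near $y$.
\end{lema}

\begin{proof}
The set $X_1=\Theta f(X)$ satisfies (T1) by (c). It satisfies (T2) because $\Theta f$ is bi-Lipschitz and its inverse acts linearly on $u$, up to $o(1)$. The constants depend only on $B$ and $C$.

By \eqref{E.round}, the height of $\Psi_0(u,c,s)$ is $(1-\beta)c$ plus one of boundedly many Lipschitz functions of $u$, up to $o(1)$. This gives (T1) for $\Psi_0(X_1)$.

For (T2), let $\beta_0=1/(10dB_0)$. If $\beta(y)\geq1-\beta_0$, then $\Psi_0(X_1)$ lies within $d\beta_0$ of $\cR$ in the direction of the height. So (T2) follows from Lemma \ref{L.plates}.

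Otherwise, let $z,z'$ be points whose images are consecutive in a chain with $|u|\leq\eta$ and steps $\leq\eta$. Let $c,c'$ be their heights and $\hat c,\hat c'$ the heights of their images. The $\sigma_a$ are non-decreasing, so \eqref{E.round} gives
\[
\langle\hat c-\hat c',c-c'\rangle\geq\beta_0|c-c'|^2-O(\eta)-o(1).
\]
Thus the chain comes from a chain in $X_1$ with steps $O(\sqrt\eta)+o(1)$. This chain is bounded if $\eta$ is small.
\end{proof}

\section{Attracting regions}\label{S.Trap}

\subsection{Choice of the data}\label{SS.data}
We first fix the universal constants
\[
\theta_0=\theta(B_0),\qquad t_0=t(B_0),\qquad\eps=\frac{\theta_0t_0}{8d},\qquad
\kappa=\min\Big\{\frac{\kappa(B_0,t_0)}2,\frac1{2C_0}\Big\}.
\]
Here $C_0$ is the constant of \eqref{E.cost} below, which depends only on $d,\theta_0,t_0,\eps$. Apply Proposition \ref{P.prep} with this $\kappa$. From now on $f,Z,W,L$ are fixed.

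Orbits passing near $\partial Z$ are only partially rounded, and their thinness deteriorates at each step. We measure this with a clock. Take a continuous $\nu:M\to[0,1]$, supported in $\inte Z$, which equals $1$ at least once in any $L$ consecutive points of an orbit. The recursion $H(fx)=(1-\nu(x))(H(x)+10)$ defines a continuous function $H:M\to[0,J]$, where $J=10L$. It satisfies
\begin{equation}\label{E.clock}
H(fx)=H(x)+10\qquad\text{if }x\notin\inte Z.
\end{equation}

Lemma \ref{L.skeleton} will provide numbers $B_j,t_j$ and $0<\Lambda_1<\dots<\Lambda_J$ which depend only on $f,Z,L$. Let $\Lambda$ be a continuous non-decreasing function with $\Lambda(j-2)=\Lambda_j$, constant to the right of $J-2$. The remaining data are chosen after these numbers, as follows.

Put $v_0=d(8L+1)$. Let $T\geq Lv_0\Lambda_J/\log2$ be an integer, large enough for \eqref{E.T} below. Take open neighborhoods $\cN_1\Subset\cN_2\Subset\cN_3\Subset\cN_4$ of $\partial Z$, and put
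\[
V_k=\bigcup_{|i|\leq kL}f^i(\cN_k).
\]
Then $f^i(\overline{V_k})\subset V_{k+1}$ for $|i|\leq L$. By Proposition \ref{P.prep}(3) and compactness, we can take $\cN_4$ so thin that
\begin{equation}\label{E.rare}
\text{an orbit segment of length $T$ visits $\overline{V_4}$ at most $v_0$ times.}
\end{equation}

Choose $\beta$ equal to $1$ near $Z$ and supported in $W\cap(Z\cup\cN_1)$. Choose a continuous $\gamma:M\to[0,1]$, equal to $1$ on $V_3$ and supported in $V_4$. Put
\[
b=\gamma\cdot\Lambda(H),\qquad \ell=\sum_{i=0}^{T-1}\Big(1-\frac{i+1}T\Big)b\circ f^{-i}.
\]
Then $\ell-\ell\circ f^{-1}$ is $b$ minus an average of $b$ over $T$ steps. By \eqref{E.rare},
\begin{equation}\label{E.boost}
b-\frac{\log2}L\leq\ell-\ell\circ f^{-1}\leq b.
\end{equation}
So the weighted metric makes the domination very strong on $V_3$, and loses at most a factor $2$ over any $L$ steps.

On $Z\setminus V_1$, the times of the previous and the next visit to $Z$ are locally constant, and no point of $\supp\beta$ is met in between. Let $A_-$ and $A_+$ be the derivatives along $E^c$ from the previous visit and to the next one. Put
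\[
|v|_-^2=|v|^2+|A_-^{-1}v|^2,\qquad|v|_+^2=|v|^2+|A_+v|^2=|Sv|^2,
\]
where $S$ is symmetric and positive. Note that $A_+$ is an isometry from $|\cdot|_+$ to the norm $|\cdot|_-$ at the next visit, when both visits are outside $V_1$.

A patch is \emph{clean} if it misses $\overline{V_3}$. In a clean patch we choose the coordinate vectors $\partial/\partial c_i$ to be eigenvectors of $S(p)$.

\subsection{An invariant set which avoids the walls}
We use $J+1$ pushes $\Theta_0,\dots,\Theta_J$.

The push $\Theta_0$ is given by Proposition \ref{P.push} with the following data. We take $\Omega_0=W\setminus\overline{V_1}$, and a compact neighborhood $K_0\subset\Omega_0$ of $\supp\beta\setminus V_2$. We let $n$ be the time since the last visit to $Z$, and $X^-=f^n(\cR)$. The constants are $B_0,t_0$. The hypotheses hold by Proposition \ref{P.prep}(1) and \eqref{E.boost}. The middle norm of a center vector $v$ is $|v|_-/t_0$.

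For $1\leq j\leq J$, the push $\Theta_j$ will use $n=1$, the constants $B_j,t_j$, and the sets
\[
\Omega_j=V_3\cap\{j-2<H<j+1\},\qquad K_j=\overline{V_2}\cap\{j-1\leq H\leq j\}.
\]
Put
\[
\Theta=\Theta_0\Theta_1\cdots\Theta_J,\qquad G=\Psi_0\Theta f,\qquad X=\bigcup_{n\geq0}G^n(\Psi_0(Z)).
\]
Near $Z$ we have $\beta=1$, and so $X\subset\cR$ there.

\begin{lema}\label{L.skeleton}
The numbers $B_j,t_j,\Lambda_j$, and a number $\theta_*>0$, can be chosen depending only on $f,Z,L$ so that the following holds. The pushes $\Theta_j$, $j\geq1$, can be built with $X^-=f(X)$, and $\Theta f(X)$ is at distance at least $\theta_*$ from $Y$ in the weighted metric.
\end{lema}

\begin{proof}
We use induction on $j$. Let $x\in\Omega_j$, and follow the past of $x$ back to its last visit to $\inte Z$, which takes at most $L$ steps. Near that visit, $X$ is a subset of $\cR$. It is independent of the pushes, because it coincides there with $\Psi_0(Z)$.

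At the intermediate points, $H<j-9$ by \eqref{E.clock}. The push $\Theta_0$ is trivial there, since its support is contained in $\inte Z$. So only pushes $\Theta_i$ with $1\leq i\leq j-8$ act there, at most three at a time. By \eqref{E.boost}, their bounds and the norms of $Df^{\pm1}$ are controlled by constants already chosen.

Therefore $X$ is already determined near $f^{-1}x$. At most $L$ applications of Lemma \ref{L.closure} show that it is $B_j$-thin there, where $B_j$ depends only on $f,Z,L$ and the earlier constants.

Put $\theta_j=\theta(B_j)$. The push $\Theta_j$ moves points by at most $t_j$, in the center direction. Choose $t_j\leq t(B_j)$ so small that, for each $i<j$, this displacement is at most $2^{-j-1}\theta_i$ in the middle metric of $\Theta_i$. This choice does not involve $\ell$, which does not affect center norms. It ensures that (c) applies as required in Lemma \ref{L.closure}. Then choose $\Lambda_j>\Lambda_{j-1}$ with $2e^{-\Lambda_j}\leq\kappa(B_j,t_j)$. On $\Omega_j$ we have $b\geq\Lambda_j$, so Proposition \ref{P.push} applies and gives $\Theta_j$.

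Now let $z\in f(X)$ be near a wall, and apply $\Theta_J,\dots,\Theta_0$ in turn. Let $j$ be the least index such that, when $\Theta_j$ is applied, the point lies in $K_j$ or is moved. Such an index exists because the $K_j$ cover a neighborhood of $\supp\beta$. The pushes applied before $\Theta_j$ displace $z$ by at most $\theta_j/2$, and those applied after it do nothing. By (b), the point $\Theta z$ is $\theta_j$-far from $Y$ in the $j$-th middle metric. By \eqref{E.boost}, the ratio between this metric and the weighted metric is bounded in terms of $f,L,t_j,\Lambda_J$. This gives $\theta_*$.
\end{proof}

\subsection{Smoothing}
For an index $a$ belonging to a clean patch, put
\[
\eps_a=\frac{\eps}{|e_a|_+},\qquad\rho_a=\frac{\theta_0t_0}2\sup_{|v|_-\leq1}|\langle e_a,v\rangle|,
\]
with the norms evaluated at $p$. For the other indices put $\eps_a=\rho_a=\eps_*$. The number $\eps_*>0$ is smaller than all possible clean values, and small enough for the next proof. It depends only on $f,Z,L$.

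Let $\tilde\sigma_a$ be the convolution of $\sigma_a$ with a standard bump function supported in $[-\rho_a,\rho_a]$. Then $0\leq\tilde\sigma_a'\leq C/\rho_a$ with $C$ universal. Define
\[
\tilde\psi=\beta\sum_aw_a(1-\eps_a)\big(\tilde\sigma_a(\varphi_a)-\varphi_a\big)e_a,\qquad\Psi(x)=x+\tilde\psi(x),\qquad g=\Psi\Theta f.
\]
The field $\tilde\psi$ is central. Up to $o(1)$, the center block of $D\Psi$ is
\begin{equation}\label{E.DPsi}
(1-\beta)I+\beta\sum_aw_a\mu_a\,e_a\otimes e_a,\qquad\mu_a=\eps_a+(1-\eps_a)\tilde\sigma_a'(\varphi_a).
\end{equation}
This is uniformly positive definite, so $g$ is a smooth diffeomorphism.

The \emph{ramps} are the sets $\supp(\beta w_a)\cap\{\dist(\varphi_a,\ZZ)\leq\rho_a\}$. Off the ramps we have $\mu_a=\eps_a$, and $\Psi$ differs from $\Psi_0$ by the center vector
\begin{equation}\label{E.error}
-\beta\sum_aw_a\eps_a\big(\sigma_a(\varphi_a)-\varphi_a\big)e_a+o(1).
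\end{equation}

\begin{prop}\label{P.trap}
Let $(x_n)_{n\geq0}$ be a sequence with $x_0\in\Psi_0(Z)$, such that each $x_n$ is at distance less than $\delta^2$ from $g(x_{n-1})$ in the background metric. Then no point $z_n=\Theta f(x_{n-1})$ lies in a ramp.
\end{prop}

\begin{proof}
The jumps are $o(1)$ in charts. Write $x_0=\Psi_0(z_0)$ with $z_0\in Z$, and argue by induction on $n$. Let $i<n$ be the last index with $z_i\in Z$. Then $n-i\leq L$, and $\bar x_i=\Psi_0(z_i)$ belongs to $X$. If $i>0$, the difference $x_i-\bar x_i$ is given by \eqref{E.error}. If $i=0$, it vanishes. We may assume that $z_n$ is near a wall.

\emph{Suppose $z_n\notin\overline{V_2}$.} Then $z_n\in K_0$, and $z_i\in Z\setminus V_1$. No perturbation acts between the times $i$ and $n$. By \eqref{E.error}, $|x_i-\bar x_i|_+\leq d\eps+o(1)$. Since $A_+$ is an isometry between $|\cdot|_+$ and $|\cdot|_-$, the point $f(x_{n-1})$ is within $\theta_0/8+o(1)$ of $f^{n-i}(\cR)$ in the middle metric of $\Theta_0$. The pushes $\Theta_J,\dots,\Theta_1$ add at most $\theta_0/2$. By (b), $z_n$ is $\theta_0$-far from $Y$. On the other hand, by the choice of $\rho_a$, the ramps lie within $\theta_0/2+o(1)$ of $Y$.

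\emph{Suppose $z_n\in\overline{V_2}$.} Then $z_i,\dots,z_n$ lie in $V_3$, so none of the patches involved is clean. Compare the sequence with the $G$-orbit of $\bar x_i$. By Lemma \ref{L.skeleton}, this orbit is $\theta_*$-far from the walls each time $\Psi_0$ is applied. The map $\Theta f$ is Lipschitz, and so is $\Psi_0$ between the walls, with constants depending only on $f,Z,L$. Each step adds an error $O(\eps_*)$, by \eqref{E.error}. So if $\eps_*$ is small, the two sequences stay $\theta_*/2$-close during these at most $L$ steps. The ramps there lie within $2\eps_*<\theta_*/2$ of $Y$, so $z_n$ is in none of them.
\end{proof}

Let $U$ be the set of all points $x_n$, $n\geq1$, of all such sequences. It is open and non-empty, and $g(\overline U)\subset U$. The set $\Theta f(U)$ misses the ramps, which are not empty, so $U\neq M$. Thus $U$ is a trapping region for $g$.

\section{Partial hyperbolicity}\label{S.PH}

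For $\tau\in[0,1]$, multiply $\tilde\psi$ and the fields defining all the pushes by $\tau$. This gives a path of diffeomorphisms $g_\tau=\Psi^\tau\Theta^\tau f$ from $f$ to $g$, all within $O(\delta)$ of $f$. In \eqref{E.DPsi}, the numbers $\mu_a$ are replaced by $1-\tau+\tau\mu_a$, which still lie in $[\eps_a,1+C/\rho_a]$. We now return to the unweighted metric, which has the same center norms.

The next lemma says that the cost of a rounding is universal.

\begin{lema}
There is a universal $C_0$ such that, at every point of $Z\setminus V_4$, the center block $\Delta$ of $D(\Psi^\tau\Theta^\tau)$ satisfies
\begin{equation}\label{E.cost}
C_0^{-1}\min\{1,m(A_-)\}\,|v|_-\leq|\Delta v|_+\leq C_0\max\{1,\|A_+\|\}\,|v|_- .
\end{equation}
\end{lema}

\begin{proof}
At such a point $\beta=1$, all patches are clean, and $\Theta_0$ is the only push. By (a), this push changes $|v|_-$ by a factor between $1/2$ and $3/2$. It remains to consider $\Sigma=\sum w_a\mu_a\,e_a\otimes e_a$.

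The definition of $\rho_a$ gives
\[
\mu_a|\langle e_a,v\rangle|\leq\Big(1+\frac{2C}{\theta_0t_0}+o(1)\Big)|v|_-.
\]
Since $\sum w_a=d_c$ and $|\cdot|_+\leq\sqrt2\max\{1,\|A_+\|\}\,|\cdot|$, the upper bound follows.

Each $e_a$ is, up to $o(1)$, an eigenvector of $S$ with eigenvalue $|e_a|_+$. Hence
\begin{equation}\label{E.aligned}
S\Sigma=\sum_aw_a\mu_a|e_a|_+\,e_a\otimes e_a+o(1).
\end{equation}
The sum is symmetric and at least $\eps I-o(1)$, because $\mu_a\geq\eps_a$. So $|\Sigma v|_+\geq\eps|v|/2$. Finally $|v|\geq\min\{1,m(A_-)\}\,|v|_-/\sqrt2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A $g_\tau$-orbit segment of length $T$ stays $O(\delta)$-close to an $f$-orbit segment. Up to $o(1)$, the derivative $Dg_\tau^T$ is block triangular. Its diagonal blocks on $E^u$ and $E^s$ are those of $Df^T$. Its only off-diagonal blocks map $E^u\oplus E^s$ to $E^c$, and they are bounded.

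Cut the segment at its visits to $V_4$. By \eqref{E.rare} there are at most $v_0$ of them. Remove at most $L$ steps from both ends of each remaining piece, so that it begins and ends in $Z$.

Consider a piece made of $q$ returns to $Z$, with center derivatives $A_1,\dots,A_q$ for $f$. Each return is $\kappa$-strong for $f$. Each $A_i$ is an isometry from $|\cdot|_+$ to $|\cdot|_-$. So by \eqref{E.cost}, up to a bounded factor, the center block of the piece has
\[
\text{norm}\leq\prod_iC_0\max\{1,\|A_i\|\},\qquad\text{conorm}\geq\prod_iC_0^{-1}\min\{1,m(A_i)\}.
\]
Since $C_0\kappa\leq1/2$, the diagonal part of the derivative along the piece is $2^{-q}$-strong, up to a bounded factor.

The pieces contain at least $T/L-3(v_0+1)$ returns in total. At each discarded step, (a) and \eqref{E.DPsi} bound the center block and its inverse in terms of $f,Z,L,\eps_*$. So the diagonal part of $Dg_\tau^T$ is $C_*2^{-T/L}$-strong, for a constant $C_*$ which depends only on $f,Z,L$. In particular $C_*$ does not depend on $T$, $\cN_k$, $\beta$ or $\ell$. We could therefore require in \S\ref{SS.data} that
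\begin{equation}\label{E.T}
C_*\,2^{-T/L}\leq1/4 .
\end{equation}

Multiply the metric on $E^c$ by a small constant. This makes the bounded off-diagonal blocks as small as we like and leaves the diagonal blocks unchanged. Far enough along the limit, Lemma \ref{L.cone} then applies to $g_\tau^T$ for every $\tau$. So every $g_\tau$ is partially hyperbolic. Concatenating this path with the deformation of Proposition \ref{P.prep} proves the theorem.
\end{proof}

\begin{proof}[Proof of the Addendum]
Consider an orbit of $g$ in $U$, and one of its visits to $Z\setminus V_4$. By Proposition \ref{P.trap} it avoids the ramps, so $\mu_a=\eps_a$. The proof of that proposition also shows that (c) applies, so the center block of $D\Theta$ is $I+o(1)$. By \eqref{E.aligned},
\[
|\Delta v|_+\leq(\eps+o(1))|v|\leq\tfrac12|v|_- .
\]
Decompose an orbit segment of length $T$ as above. Enlarging $C_*$ if necessary, before $T$ is chosen, we find that the center block of $Dg^T$ has norm at most $C_*2^{-T/L}\leq1/4$ on $U$. By the last assertion of Lemma \ref{L.cone}, the center bundle of $g$ is uniformly contracted on $\bigcap_{n\geq0}g^n(\overline U)\subset U$.
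\end{proof}

\begin{thebibliography}{BDP}

\bibitem[BC]{BC} C. Bonatti and S. Crovisier, R\'ecurrence et g\'en\'ericit\'e, \emph{Invent. Math.} \textbf{158} (2004), 33--104.

\bibitem[BDP]{BDP} C. Bonatti, L. J. D\'iaz and E. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, \emph{Ann. of Math.} \textbf{158} (2003), 355--418.

\bibitem[BG]{BG} C. Bonatti and N. Guelman, Axiom A diffeomorphisms derived from Anosov flows, \emph{J. Mod. Dyn.} \textbf{4} (2010), 1--63.

\bibitem[CP$_1$]{CPn} S. Crovisier and R. Potrie, \emph{Introduction to partially hyperbolic dynamics}, lecture notes, ICTP, 2015.

\bibitem[CP$_2$]{CP} S. Crovisier and R. Potrie, Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms, arXiv:2607.04496.

\bibitem[DPU]{DPU} L. J. D\'iaz, E. Pujals and R. Ures, Partial hyperbolicity and robust transitivity, \emph{Acta Math.} \textbf{183} (1999), 1--43.

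\bibitem[Ga]{Ga} S. Gan, Chain-transitivity of partially hyperbolic diffeomorphisms on $\TT^3$ isotopic to Anosov, arXiv:1408.6363.

\bibitem[Go]{Go} N. Gourmelon, Adapted metrics for dominated splittings, \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007), 1839--1849.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem[Ku]{Ku} J. Kulesza, Zero-dimensional covers of finite dimensional dynamical systems, \emph{Ergodic Theory Dynam. Systems} \textbf{15} (1995), 939--950.

\bibitem[Li]{Li} E. Lindenstrauss, Lowering topological entropy, \emph{J. Anal. Math.} \textbf{67} (1995), 231--267.

\bibitem[Ma]{Ma} R. Ma\~n\'e, An ergodic closing lemma, \emph{Ann. of Math.} \textbf{116} (1982), 503--540.

\bibitem[Po]{Po} R. Potrie, A few remarks on partially hyperbolic diffeomorphisms of $\TT^3$ isotopic to Anosov, arXiv:1310.5918.

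\bibitem[Sh]{Shi} Y. Shi, Partially hyperbolic diffeomorphisms on Heisenberg nilmanifolds and holonomy maps, \emph{C. R. Math. Acad. Sci. Paris} \textbf{352} (2014), 743--747.

\bibitem[SS]{SS} M. Shub and D. Sullivan, Homology theory and dynamical systems, \emph{Topology} \textbf{14} (1975), 109--132.

\end{thebibliography}

\end{document}
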